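\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\head}{h}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
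\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tail}{t}

\title{Affine charts on Hilbert schemes for crepant partial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw and Wye proved that the reduced Hilbert scheme of $n$ points on a crepant partial resolution of a Kleinian singularity is a Nakajima quiver variety. We give a short proof by matching explicit affine charts on the two spaces. It needs no derived equivalence, no classification of birational models, and no prior knowledge that the Hilbert scheme is irreducible or normal. A count of exceptional divisors then shows that the Hilbert scheme is $\QQ$-factorial and has a unique projective crepant resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq 1$, and work over an algebraically closed field $\kk$ of characteristic zero. By theorems of Fogarty~\cite{Fogarty68} and Beauville~\cite{Beauville83}, the Hilbert scheme of $n$ points on a smooth symplectic surface is again smooth and symplectic. If the surface has Kleinian singularities, the Hilbert scheme is irreducible by Zheng~\cite{Zheng}, and its reduced subscheme is normal by Craw--Yamagishi~\cite{CY}. For crepant partial resolutions of a Kleinian singularity, Craw--Wye~\cite{CW} identified this reduced subscheme with a quiver variety. The purpose of this note is to prove their theorem directly. As in \cite{CW}, the symbol $\Hilb^n$ always refers to the reduced scheme structure.

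Let $\Gamma\subset\SL(2,\kk)$ be finite and nontrivial, with irreducible representations $\rho_0,\dots,\rho_r$, the first being trivial. Put $\delta_i=\dim\rho_i$ and $\delta=\sum_i\delta_i\rho_i$. Let $\Pi$ be the preprojective algebra of the McKay graph with an extra vertex $\infty$ joined to $0$, and let $\rho_\infty$ be the coordinate vector at that vertex. We use the dimension vector $v=\rho_\infty+n\delta$. The stability parameters form the space $\Theta_v$ of rational linear forms in $\rho_\infty,\rho_0,\dots,\rho_r$ that vanish on $v$, and each $\theta\in\Theta_v$ defines a quiver variety $\M_\theta=\M_\theta(\Pi,v)$.

The minimal resolution $S\to\mathbb{A}^2/\Gamma$ has exceptional curves $E_i$ indexed by $I=\{1,\dots,r\}$. The crepant partial resolutions of $\mathbb{A}^2/\Gamma$ are the surfaces $S_K$ for $K\subseteq I$, where $S\to S_K$ contracts the curves $E_k$ with $k\in K$.

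\begin{theorem}[{Craw--Wye~\cite[Theorem~1.1]{CW}}]
\label{thm:main}
Let $n\geq 1$ and $K\subseteq I$. For every $\theta$ in the relative interior of the GIT cone
\[
\sigma_K=\big\{\theta\in\Theta_v \mid \theta(\delta)\geq 0,\ \theta(\rho_k)=0\text{ for }k\in K,\ \theta(\rho_i)\geq (n-1)\theta(\delta)\text{ for }i\in I\setminus K\big\},
\]
there is an isomorphism $\Hilb^n(S_K)\cong\M_\theta$. This variety is normal and $\QQ$-factorial, and it has symplectic singularities. It has exactly one projective crepant resolution, which is symplectic and is given by variation of GIT quotient.
\end{theorem}

The case $K=\varnothing$ is due to Kuznetsov~\cite{Kuznetsov07}, and independently to Haiman and to Nakajima. The case $K=I$ was proved by Craw--Yamagishi~\cite{CY}, who repaired a gap in \cite{CGGS}. We know of two proofs for general $K$. The original one uses \cite{CY} and the gluing theory of Kaplan--Schedler~\cite{KS} to show that $\Hilb^n(S_K)$ is a crepant partial resolution of $\Sym^n(\mathbb{A}^2/\Gamma)$. The classification of Bellamy--Craw~\cite{BC20} then makes it a quiver variety, and a class group computation locates the cone. The second proof, by Bertsch--Wye~\cite{BW}, is constructive. It establishes a derived equivalence between $S_K$ and a cornered preprojective algebra, and it identifies $\M_\theta$ with a fine moduli space of framed modules over that algebra. Our proof uses none of these results. Its mechanism is visible in the smallest case.

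\begin{example}
In type $A_1$, the McKay quiver has arrows $x_1,x_2\colon 0\to 1$ and $y_1,y_2\colon 1\to 0$, with relations $x_1y_1+x_2y_2=0=y_1x_1+y_2x_2$. Suppose that $x_1$ is invertible on a module of dimension vector $n\delta$, and use it to identify the two vector spaces. The relations become $y_1=-x_2y_2$ and $[x_2,y_2]=0$. Adding a cyclic vector gives a point of $\Hilb^n(\mathbb{A}^2)$, and this $\mathbb{A}^2$ is one of the standard charts of $S=T^*\mathbb{P}^1$.
\end{example}

In general we proceed as follows. For each vertex $j\notin K$ of the McKay graph, choose $\delta_j$ linear combinations of paths from $0$ to $j$. They trivialise the corresponding tautological bundles over an affine open set $U\subseteq S_K$. We consider the $\Pi$-modules $B$ on which the same paths give isomorphisms $B_0^{\oplus\delta_j}\to B_j$, and for which the framing vector is cyclic. These modules are semistable by a short inequality, which also accounts for the constant $n-1$ in $\sigma_K$. They define an open subset of $\M_\theta$, and we show that it is isomorphic to $\Hilb^n(U)$. Two observations keep the argument short. First, every identity that we need can be checked on the dense set of modules coming from $n$ distinct points, where it is evident. Second, we never have to analyse an arbitrary semistable module: the charts glue to an open immersion $\Hilb^n(S_K)\to\M_\theta$, and properness forces it to be surjective.

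Besides standard GIT, the isomorphism rests on three published facts, stated in Section~\ref{sec:background}: quiver varieties are integral, invariants of quivers are generated by paths, and the classical McKay correspondence holds on $S$. Section~\ref{sec:iso} constructs the isomorphism, and Section~\ref{sec:resolution} proves the remaining assertions.

Several ideas are borrowed. Charts on a Hilbert scheme defined by prescribing a basis of $\cO_Z$ are familiar from Haiman~\cite{Haiman98}. The use of Lusztig's generators to obtain a closed immersion comes from \cite{CY}; see also Craw~\cite{Craw24}. Away from $K$, the module that we attach to a subscheme is the one given by the functor of \cite{BW}. We complete it at the vertices of $K$ by bounding a dimension vector and adding simple modules, as in \cite{CGGS}, using a three-term complex of Nakajima~\cite{Nakajima98}. The comparison of traces on direct sums with power sums goes back to Crawley-Boevey~\cite{CB02}.

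\section{Background on quiver varieties and the McKay correspondence}
\label{sec:background}

Results that are stated over $\mathbb{C}$ in the references hold over $\kk$ by the Lefschetz principle.

\subsection{Quiver varieties}
Let $Q_\Gamma$ be the doubled quiver of the McKay graph, and let $Q$ be obtained from it by adding the vertex $\infty$ and arrows $\infty\to0$ and $0\to\infty$. The preprojective algebras $\Pi_\Gamma$ and $\Pi$ are the quotients of the respective path algebras by the relations $\sum_{\head(a)=i}\epsilon(a)aa^*$, one for each vertex $i$. Here $\head(a)$ and $\tail(a)$ are the head and tail of $a$, the arrow $a^*$ is opposite to $a$, and $\epsilon(a)=-\epsilon(a^*)=\pm1$. We write $e_i$ for the trivial path at $i$. The Cartan form $(-,-)$ of the McKay graph has $\delta$ in its radical and is positive definite on the span of $\rho_1,\dots,\rho_r$.

The group $G=\prod_{i=0}^r\GL(n\delta_i)$ acts on the space $\Rep(Q,v)$ of representations and preserves the closed subscheme $\Rep(\Pi,v)$ of $\Pi$-modules. The \emph{framing vector} $u\in B_0$ of a module $B\in\Rep(\Pi,v)$ is the image of $1\in B_\infty=\kk$. We call $B$ \emph{$\theta$-semistable} if $\theta(N)\geq0$ for all submodules $N$, and \emph{$\theta$-stable} if moreover equality holds only for $N=0$ and $N=B$. We use the following standard facts \cite{King94,Nakajima98}.
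\begin{enumerate}
\item[(a)] The scheme $\M_\theta$ is the good quotient of the $\theta$-semistable locus by $G$; write $q$ for the quotient map. Let $\gr B$ be the direct sum of the stable factors in a Jordan--H\"older filtration of $B$. If $q(B')=q(B)$, then $\gr B$ lies in the closure of the orbit of $B'$.
\item[(b)] The stable modules define a smooth symplectic open subset of $\M_\theta$. It has dimension $2n$ if it is nonempty.
\item[(c)] Suppose that all $\theta'$-semistable modules are $\theta'$-stable. Then $\M_{\theta'}$ carries a universal family $\bigoplus_i\cR_i$ with $\cR_\infty$ trivial. If $\lambda_i\in\Pic(\M_{\theta'})_\QQ$ is the class of $\det\cR_i$, then $\sum_i\theta'(\rho_i)\lambda_i$ is ample. If these modules are also $\theta$-semistable, then variation of GIT quotient gives a projective morphism $\M_{\theta'}\to\M_\theta$, and $\sum_i\theta(\rho_i)\lambda_i$ is pulled back along it.
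\end{enumerate}

\begin{theorem}[{Gan--Ginzburg~\cite[Theorem~3.3.3]{GG06}, Bellamy--Schedler~\cite[Theorem~1.2]{BS21}}]
\label{thm:integral}
For every $\theta\in\Theta_v$, the scheme $\M_\theta$ is reduced and irreducible. It is normal and has symplectic singularities.
\end{theorem}

\begin{theorem}[{Le Bruyn--Procesi~\cite{LBP90}, Lusztig~\cite[Theorem~1.3]{Lusztig98}}]
\label{thm:invariants}
Let $G_K=\prod_{k\in K}\GL(n\delta_k)$. The algebra $\kk[\Rep(Q,v)]^{G_K}$ is generated by the matrix entries of paths with both ends outside $K$, together with the traces of cycles whose vertices lie in $K$.
\end{theorem}

\subsection{The minimal resolution}
Regard $S$ as the $\Gamma$-Hilbert scheme of $\mathbb{A}^2$ \cite{IN96}. The Morita equivalence between $\kk[\mathbb{A}^2]\rtimes\Gamma$ and $\Pi_\Gamma$ \cite{CBH98} turns the universal subscheme into a family of $\Pi_\Gamma$-modules $\cV=\bigoplus_{i=0}^r\cV_i$ on $S$. Here $\cV_i$ is a vector bundle of rank $\delta_i$, and $\cV_0=\cO_S$.

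\begin{theorem}[McKay correspondence \cite{GSV83,IN96,KV00}]
\label{thm:McKay}
The family $\cV$ has the following properties.
\begin{enumerate}
\item[(i)] Each $\cV_i$ is globally generated, and its global sections are the elements $\gamma\cdot1$ for $\gamma\in e_i\kk Q_\Gamma e_0$.
\item[(ii)] The degree of $\cV_j$ on $E_i\cong\mathbb{P}^1$ is $1$ if $j=i$, and $0$ otherwise.
\item[(iii)] The fibres $\cV(x)$ for $x\in S$ are pairwise non-isomorphic modules. They are simple for $x\notin\bigcup_iE_i$.
\end{enumerate}
\end{theorem}

Let $W\subseteq S^n$ be the open set of tuples $p=(p_1,\dots,p_n)$ whose entries have distinct images in $S_K$. These images form a reduced subscheme $Z(p)\subset S_K$. We also attach to $p$ the $\Pi$-module
\[
B(p)=\kk\oplus\cV(p_1)\oplus\dots\oplus\cV(p_n)
\]
of dimension vector $v$, in which $u=(1,\dots,1)$ and the arrow $0\to\infty$ acts as zero. By (i), each $\cV(x)$ is generated by its one-dimensional component at vertex $0$, so it is indecomposable. By (iii) and the Krull--Schmidt theorem, the isomorphism class of $B(p)$ determines $p$ up to order.

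\section{Identifying the Hilbert scheme with the quiver variety}
\label{sec:iso}

Put $H=\Hilb^n(S_K)$ and $J=\{0,\dots,r\}\setminus K$. Fix $\theta\in\relint(\sigma_K)$, so that
\begin{equation}
\label{eqn:relint}
\theta(\delta)>0,\qquad \theta(\rho_k)=0\ \text{ for }k\in K,\qquad \theta(\rho_j)>(n-1)\theta(\delta)\ \text{ for }j\in I\setminus K.
\end{equation}

\subsection{The charts}
Let $s$ denote a choice, for each $j\in J$, of a row vector $s_j$ of $\delta_j$ elements of $e_j\kk Q_\Gamma e_0$, where $s_0=e_0$. On any representation $B$ of $Q$ or $Q_\Gamma$, this choice gives linear maps
\[
s_j\colon B_0^{\oplus\delta_j}\longrightarrow B_j\qquad(j\in J).
\]
We call $B$ \emph{$s$-regular} if they are all bijective. In that case, each path $\gamma$ in $Q_\Gamma$ from $j\in J$ to $j'\in J$ gives a $\delta_{j'}\times\delta_j$ matrix $s_{j'}^{-1}\gamma s_j$ with entries in $\End(B_0)$. Let $T$ be the free associative algebra with one generator for each such path and each position in its matrix. Then $B_0$ is a $T$-module for every $s$-regular $B$.

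The same construction applies to $\cV$ over the open set $\widetilde U_s\subseteq S$ where the maps $s_j\colon\cO_S^{\oplus\delta_j}\to\cV_j$ are all isomorphisms. Since $\cV_0=\cO_S$, it yields a homomorphism $\phi\colon T\to\cO(\widetilde U_s)$.

\begin{lemma}
\label{lem:surface}
The set $\widetilde U_s$ is the preimage of an affine open set $U_s\subseteq S_K$, and $\phi$ maps $T$ onto $\cO(\widetilde U_s)=\cO(U_s)$. Every finite subset of $S_K$ lies in some $U_s$.
\end{lemma}

\begin{proof}
The line bundle $L=\bigotimes_{j\in J}\det\cV_j$ is globally generated, and it has degree zero on $E_i$ exactly when $i\in K$. Thus $S_K=\Proj\bigoplus_{m\geq0}H^0(L^m)$. The section $f=\bigotimes_j\det s_j$ of $L$ defines an affine open set $U_s\subseteq S_K$ with preimage $\widetilde U_s$. The regular functions on either set are the fractions $y/f^m$ with $y\in H^0(L^m)$.

For globally generated vector bundles $\mathcal E$ and $\mathcal F$ on $S$, the map $H^0(\mathcal E)\otimes H^0(\mathcal F)\to H^0(\mathcal E\otimes\mathcal F)$ is onto. We recall the standard argument (compare Lipman~\cite{Lipman69}). Choose a surjection $\cO_S^{\oplus l}\to\mathcal E$ that is onto on global sections. Its kernel $\mathcal N$ has $H^1(\mathcal N)=0$, because $H^1(\cO_S)=0$. Now $\mathcal N\otimes\mathcal F$ is a quotient of a sum of copies of $\mathcal N$, and $H^2$ vanishes on coherent sheaves on $S$. Hence $H^1(\mathcal N\otimes\mathcal F)=0$, so $H^0(\mathcal F)^{\oplus l}\to H^0(\mathcal E\otimes\mathcal F)$ is onto.

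Since $\det\cV_j$ is a direct summand of $\cV_j^{\otimes\delta_j}$, it follows that $y/f^m$ is a sum of products of functions $(y_1\wedge\dots\wedge y_{\delta_j})/\det s_j$, where $j\in J$ and $y_1,\dots,y_{\delta_j}\in H^0(\cV_j)$. Such a function is the determinant of the matrix with columns $s_j^{-1}y_1,\dots,s_j^{-1}y_{\delta_j}$, whose entries lie in $\phi(T)$ by Theorem~\ref{thm:McKay}(i). Thus $\phi$ is onto. The last assertion holds because $\delta_j$ general sections of $\cV_j$ form a basis at each point of a given finite set.
\end{proof}

A \emph{chart} is a pair $c=(s,w)$ with $w=(w_1,\dots,w_n)\in T^n$. It defines open sets
\begin{align*}
H_c&=\{Z\in H\mid Z\subset U_s,\text{ and }\phi(w_1),\dots,\phi(w_n)\text{ is a basis of }\cO_Z\},\\
X_c&=\{B\in\Rep(\Pi,v)\mid B\text{ is $s$-regular, and }w_1u,\dots,w_nu\text{ is a basis of }B_0\}.
\end{align*}
The sets $H_c$ cover $H$ by Lemma~\ref{lem:surface}. Each $X_c$ is $G$-invariant, and it is affine because it arises by successively inverting determinants. For $p\in W$, the module $B(p)$ is $s$-regular exactly when $Z(p)\subset U_s$. In that case $B(p)_0=\cO_{Z(p)}$, with $u=1$ and with $T$ acting through $\phi$. In particular,
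\begin{equation}
\label{eqn:points}
B(p)\in X_c\iff Z(p)\in H_c.
\end{equation}

We say that a module is \emph{supported on $K$} if it vanishes at all other vertices. The following observation will be used twice.
\begin{itemize}
\item[$(*)$] The spaces at the vertices outside $K$, and the maps between them given by paths, do not change if we divide by a submodule supported on $K$, pass to a submodule with quotient supported on $K$, or add a summand supported on $K$.
\end{itemize}

\subsection{Stability on a chart}

\begin{lemma}
\label{lem:stability}
Every $B\in X_c$ is $\theta$-semistable, and a submodule $N\subseteq B$ has $\theta(N)=0$ if and only if $N$ or $B/N$ is supported on $K$. Moreover, $X_c=q^{-1}(\M_c)$ for an open subset $\M_c=\Spec\kk[X_c]^G$ of $\M_\theta$.
\end{lemma}

\begin{proof}
Put $d_i=\dim N_i$. Since $\theta(\rho_\infty)=-n\theta(\delta)$, we have
\[
\theta(N)=\theta(\delta)(d_0-nd_\infty)+\sum_{j\in I\setminus K}\theta(\rho_j)(d_j-\delta_jd_0).
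\]
Each integer $d_j-\delta_jd_0$ is nonnegative, because $s_j$ embeds $N_0^{\oplus\delta_j}$ in $N_j$. If $d_\infty=0$, it follows from \eqref{eqn:relint} that $\theta(N)\geq0$, with equality exactly when $N$ is supported on $K$.

If $d_\infty=1$, then $N_0$ contains $u\neq0$, so the first term is at least $-(n-1)\theta(\delta)$. By \eqref{eqn:relint}, we get $\theta(N)>0$ unless $d_j=\delta_jd_0$ for all $j\in J$. In the latter case $N$ is $s$-regular, so $N_0$ is a $T$-submodule of $B_0$ containing $u$. Then $N_0=B_0$, so $B/N$ is supported on $K$ and $\theta(N)=0$. This proves the first assertion.

A Jordan--H\"older filtration of $B$ therefore has consecutive terms $N\subset N'$ with both $N$ and $B/N'$ supported on $K$. So $\gr B\in X_c$ by $(*)$. As $X_c$ is open and invariant, (a) shows that it contains every $B'$ with $q(B')=q(B)$. Thus $X_c$ is a saturated affine open set for the good quotient $q$, which is the second assertion.
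\end{proof}

\begin{corollary}
\label{cor:dense}
The modules $B(p)$ for $p\in W$ are $\theta$-semistable, and their images are dense in $\M_\theta$.
\end{corollary}

\begin{proof}
Each $B(p)$ lies in some $X_c$ by \eqref{eqn:points}. If no $p_t$ lies on an exceptional curve, then no composition factor of $B(p)$ is supported on $K$, by Theorem~\ref{thm:McKay}(iii). Such a $B(p)$ is stable by Lemma~\ref{lem:stability}. Hence the morphism $p\mapsto q(B(p))$ is generically finite, and the irreducible variety $\M_\theta$ has dimension $2n=\dim W$ by (b).
\end{proof}

\subsection{The charts are isomorphic}

\begin{proposition}
\label{prop:charts}
For every chart $c$, there is an isomorphism $\psi_c\colon\M_c\to H_c$ that sends $q(B(p))$ to $Z(p)$ whenever $B(p)\in X_c$.
\end{proposition}

\begin{proof}
Put $A=\kk[X_c]^G$. This ring is reduced, so by Corollary~\ref{cor:dense}, equalities in $A$ can be tested on the modules $B(p)\in X_c$.

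\smallskip
\noindent\emph{Step 1: the morphism.}
For $B\in X_c$, the basis $w_1u,\dots,w_nu$ of $B_0$ and the isomorphisms $s_j$ give a basis of $B_j$ for every $j\in J$. Let $X_c'\subseteq X_c$ be the subscheme where these are the standard bases. Then $X_c\cong\prod_{j\in J}\GL(n\delta_j)\times X'_c$, so $A=\kk[X_c']^{G_K}$. Note that $X_c'$ is closed in $\Rep(Q,v)$: once every $s_j$ is required to be an identity matrix, the vectors $w_tu$ depend polynomially on $B$.

In these bases, $u$ is an element of $A^n$ and $T$ acts on $A^n$ by $A$-linear maps. The kernel of $\phi$ acts as zero, because it does so on each $B(p)$. By Lemma~\ref{lem:surface}, $A^n$ is therefore a module over $A\otimes\cO(U_s)$, and it is generated by $u$. This is a flat family of length $n$ subschemes of $U_s$, with basis $\phi(w_1),\dots,\phi(w_n)$. Since $A$ is reduced, the family defines a morphism $\psi_c\colon\M_c\to H_c$, and $\psi_c(q(B(p)))=Z(p)$.

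\smallskip
\noindent\emph{Step 2: $\psi_c$ is a closed immersion.}
As $\M_c$ is affine and $H_c$ is separated, it suffices to show that $\psi_c^*\colon\cO(H_c)\to A$ is onto. Since $X_c'$ is closed and $G_K$ is reductive, $A$ is generated by the functions in Theorem~\ref{thm:invariants}. We evaluate them on $B(p)$.
\begin{itemize}
\item A path that uses the arrow $0\to\infty$ acts as zero.
\item Any other nontrivial path with both ends outside $K$ is a path in $Q_\Gamma$ between vertices of $J$, possibly preceded by $\infty\to0$. It acts by a block matrix, possibly applied to $1\in\cO_{Z(p)}$. Each block is multiplication on $\cO_{Z(p)}$ by a fixed element of $\cO(U_s)$, written in the basis $\phi(w_1),\dots,\phi(w_n)$.
\item A cycle in $Q_\Gamma$ has a trace $y\in\cO(S)=\cO(S_K)$ on $\cV$. Its trace on $B(p)$ is $\sum_ty(p_t)$, which is the trace of multiplication by $y$ on $\cO_{Z(p)}$.
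\end{itemize}
In each case the description makes sense for all $Z\in H_c$ and defines regular functions on $H_c$. Their pullbacks agree with the given generators on every $B(p)$, and hence equal them.

\smallskip
\noindent\emph{Step 3: $\psi_c$ is surjective.}
Let $Z\in H_c$, and put $M=H^0(\widetilde U_s,\cV)\otimes_{\cO(U_s)}\cO_Z$. This $\Pi_\Gamma$-module is finite-dimensional because $\widetilde U_s\to U_s$ is proper. It is $s$-regular, and $M_0=\cO_Z$ as a $T$-module. By $(*)$, we may replace $M$ by a subquotient with the same properties that has no nonzero submodule or quotient supported on $K$. For $k\in K$, the preprojective relation gives a complex
\[
M_k\xrightarrow{\ (\epsilon(a)a^*)\ }\bigoplus_{\head(a)=k}M_{\tail(a)}\xrightarrow{\ (a)\ }M_k.
\]
The kernel of the first map is a submodule of $M$ supported at $k$, and the cokernel of the second is a quotient supported at $k$, so both vanish. The middle term thus has dimension at least $2\dim M_k$. In other words, the dimension vector $\mathbf{d}$ of $M$ satisfies $(\mathbf{d},\rho_k)\leq0$.

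Write $\mathbf{d}=n\delta+\beta^+-\beta^-$, where $\beta^+,\beta^-\geq0$ have disjoint supports contained in $K$. Then
\[
(\beta^+,\beta^+)=(\mathbf{d},\beta^+)+(\beta^-,\beta^+)\leq0,
\]
so $\beta^+=0$ by positive definiteness. Add to $M$ the module of dimension vector $\beta^-$ on which all arrows vanish. Frame the sum by $u=1\in\cO_Z$, and let $0\to\infty$ act as zero. The result is a module $B\in X_c$ with $\psi_c(q(B))=Z$.

\smallskip
A surjective closed immersion into a reduced scheme is an isomorphism.
\end{proof}

\subsection{Gluing the charts}

\begin{theorem}
\label{thm:iso}
The sets $\M_c$ cover $\M_\theta$, and the maps $\psi_c$ glue to an isomorphism $\M_\theta\cong H$.
\end{theorem}

\begin{proof}
The points $q(B(p))$ are dense in each $\M_c$, so the points $Z(p)$ are dense in each $H_c$. Both $\M_\theta$ and $H$ are reduced and separated. Hence the maps $\psi_c$ agree on overlaps, and so do their inverses. They identify $H$ with the open subset $\bigcup_c\M_c$ of $\M_\theta$.

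The Hilbert--Chow morphism gives a proper morphism $\kappa\colon H\to\Sym^n(S_K)\to\Sym^n(\mathbb{A}^2/\Gamma)$. The coordinate ring of the target is generated by the power sums $\sum_ty(p_t)$ for $y\in\kk[\mathbb{A}^2]^\Gamma=\cO(S)$. By Theorem~\ref{thm:McKay}(i), we have $y=\gamma\cdot1$ for some $\gamma\in e_0\kk Q_\Gamma e_0$. The trace of $\gamma$ is a regular function on all of $\M_\theta$, and it agrees with the power sum on every $B(p)$. Therefore $\kappa$ extends to $\M_\theta$. It follows that the open immersion $H\to\M_\theta$ is proper, and so it is surjective because $\M_\theta$ is irreducible.
\end{proof}

That $\sigma_K$ is a cone of the GIT fan can be read off from \cite{BC20}. For completeness, we check it directly.

\begin{corollary}
\label{cor:cone}
The cone $\sigma_K$ is the closure of the set of $\theta'\in\Theta_v$ that have the same semistable modules as $\theta$.
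\end{corollary}

\begin{proof}
By Theorem~\ref{thm:iso}, every parameter in $\relint(\sigma_K)$ has semistable locus $\bigcup_cX_c$. Conversely, let $\theta'$ have this semistable locus, and let $i\in I$. By Theorem~\ref{thm:McKay}, $\cV|_{E_i}$ is a sum of trivial line bundles and one copy of $\cO(1)$. This copy lies at vertex $i$, and every arrow kills it. So for $p\in W$ with $p_1\in E_i$, the module $B(p)$ has submodules of dimension vectors $\delta$ and $\rho_i$, giving $\theta'(\delta)\geq0$ and $\theta'(\rho_i)\geq0$. If $i\in K$, the second submodule is a summand of the $\theta$-polystable module $\gr B(p)$, so $\theta'(\rho_i)=0$. If $i\notin K$ and $n\geq2$, take $p\in W\cap E_i^n$. The evaluation map $H^0(\cV|_{E_i})\to\bigoplus_t\cV(p_t)$ is injective, and its image contains $u$. This gives a submodule of dimension vector $\rho_\infty+\delta+\rho_i$, so $\theta'(\rho_i)\geq(n-1)\theta'(\delta)$. Thus $\theta'\in\sigma_K$.
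\end{proof}

\section{Finding the unique crepant resolution}
\label{sec:resolution}

We now identify $H$ with $\M_\theta$. In particular, $H$ is normal.

\begin{lemma}
\label{lem:resolution}
The $\theta$-semistable modules with no nonzero quotient supported on $K$ have a fine moduli space $Y$, and variation of GIT quotient gives a projective symplectic resolution $h\colon Y\to H$. The class $\sum_{k\in K}a_k\lambda_k$ is $h$-ample for all positive rational numbers $a_k$.
\end{lemma}

\begin{proof}
Define $\eta\in\Theta_v$ by $\eta(\rho_k)=a_k$ for $k\in K$ and $\eta(\rho_j)=0$ for $j\in J$. Put $\theta'=\theta+\varepsilon\eta$ for a small rational $\varepsilon>0$. A module is $\theta'$-semistable if and only if it is $\theta$-semistable and $\eta(N)\geq0$ for all submodules $N$ with $\theta(N)=0$. By Theorem~\ref{thm:iso}, these submodules are described by Lemma~\ref{lem:stability}. Since $\eta$ is positive on nonzero modules supported on $K$, the $\theta'$-semistable modules are those in the statement, and they are all $\theta'$-stable. So $Y=\M_{\theta'}$ does not depend on the $a_k$, and it is smooth and symplectic by (b). The morphism $h$ from (c) is an isomorphism over the $\theta$-stable locus, which is nonempty. The ampleness statement also follows from (c).
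\end{proof}

We need three classical facts. The variety $\Sigma=\Sym^n(S_K)$ has quotient singularities, so it is $\QQ$-factorial \cite[Proposition~5.15]{KM98}. The variety $\Hilb^n(S)$ is smooth with trivial canonical bundle, and for $n>1$ the nonreduced subschemes form a prime divisor $D_0$ in it \cite{Fogarty68,Fogarty73,Beauville83}. Finally, two projective resolutions of a variety that both have trivial canonical bundle are isomorphic in codimension one over it \cite[Theorem~3.52]{KM98}.

\begin{proposition}
\label{prop:Qfactorial}
The variety $H$ is $\QQ$-factorial, and $h$ contracts at most $|K|$ prime divisors.
\end{proposition}

\begin{proof}
The exceptional prime divisors of $\Hilb^n(S)\to\Sigma$ are $D_0$, which is absent if $n=1$, and the closures $D_k$ of the loci of reduced subschemes meeting $E_k$, for $k\in K$. Only $D_0$ maps into the codimension-two locus of cycles with a repeated point. Let $\pi\colon H\to\Sigma$ be the Hilbert--Chow morphism. Since $Y$ and $\Hilb^n(S)$ are isomorphic in codimension one over $\Sigma$, the same description applies to the exceptional divisors of $\pi\circ h$.

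The morphism $\pi$ is an isomorphism away from the locus $\Delta\subset H$ of nonreduced subschemes. If $n=1$, then $\Delta$ is empty and we are done. Otherwise $\Delta$ is nonempty, and it is the support of the Cartier divisor defined by the discriminant of the universal family. Each component of $\Delta$ maps into the locus of cycles with a repeated point, so its strict transform on $Y$ must be $D_0$. Hence $\Delta$ is a prime $\QQ$-Cartier divisor, and $h$ can contract only the divisors $D_k$. Any Weil divisor $D$ on $H$ differs from $\pi^*\pi_*D$ by a rational multiple of $\Delta$, so it is $\QQ$-Cartier.
\end{proof}

\begin{proposition}
\label{prop:unique}
Every projective crepant resolution $h'\colon Y'\to H$ is isomorphic to $Y$ over $H$.
\end{proposition}

\begin{proof}
The modules $B(p)$ are generated at the vertices $0$ and $\infty$, so they define a morphism $W\to Y$. It has finite fibres, and the pullback of $\cR_i$ is the direct sum of the pullbacks of $\cV_i$ from the $n$ factors. For $k\in K$ and general $p_2,\dots,p_n$, let $\ell_k$ be the pushforward to $Y$ of the curve $E_k\times\{(p_2,\dots,p_n)\}$. As $p_2,\dots,p_n$ vary, these curves sweep out a set of dimension $2n-1$. They are contracted by $h$, since $Z(p)$ is constant along them. By Theorem~\ref{thm:McKay}(ii), we have $\lambda_k\cdot\ell_k=1$ and $\lambda_i\cdot\ell_k=0$ for $i\neq k$.

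The classes $\lambda_k$ for $k\in K$ are therefore independent in $\Pic(Y)_\QQ/h^*\Pic(H)_\QQ$. By Proposition~\ref{prop:Qfactorial}, this space is spanned by at most $|K|$ exceptional divisors. So every class $L\in\Pic(Y)_\QQ$ satisfies
\begin{equation}
\label{eqn:basis}
L\equiv\sum_{k\in K}(L\cdot\ell_k)\lambda_k \pmod{h^*\Pic(H)_\QQ}.
\end{equation}

The resolutions $Y$ and $Y'$ are isomorphic in codimension one over $H$, so we may identify their line bundles and sections. Let $L$ be ample on $Y'$. The base locus on $Y$ of a multiple of $L$ has codimension at least two, so it does not contain the general curve $\ell_k$. Thus $L\cdot\ell_k\geq0$. The same holds for the class $mL-\lambda_k$, which is ample on $Y'$ for $m\gg0$, and therefore $L\cdot\ell_k>0$. By \eqref{eqn:basis} and Lemma~\ref{lem:resolution}, $L$ is $h$-ample on $Y$. Consequently
\[
Y\cong\Proj_H\bigoplus_{m\geq0}h_*L^m\cong\Proj_H\bigoplus_{m\geq0}h'_*L^m\cong Y'.\qedhere
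\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isomorphism is Theorem~\ref{thm:iso}, and $\sigma_K$ is a GIT cone by Corollary~\ref{cor:cone}. Theorem~\ref{thm:integral} then shows that $\Hilb^n(S_K)$ is normal with symplectic singularities. It is $\QQ$-factorial by Proposition~\ref{prop:Qfactorial}. Lemma~\ref{lem:resolution} provides the symplectic resolution, and Proposition~\ref{prop:unique} shows that there is no other projective crepant resolution.
\end{proof}

\end{document}
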